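\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ad}{\mathrm{Ad}^2}
\newcommand{\Kl}{\mathrm{Kl}_3}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title[The remainder in the Weyl law on $GL(3)$]{The remainder in the Weyl law on $GL(3)$:\\ The generalized principal series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the remainder in the arithmetically weighted Weyl law for the generalized principal series cusp forms on $SL(3,\Z)$ of weight $d$ and spectral parameter of size $T$. For every $d\ge2$ and every interval, we improve Buttcane's bound $d(d+T)^2$ by a full factor $\log(d+T)$, with an explicit constant. We also find a second, oscillating term in the law, built from hyper-Kloosterman sums, and prove that the remainder is as large as $d(d+T)/\log(d+T)$ with both signs. In the weight aspect this rules out square-root cancellation. The case $d=2$ needs a Kuznetsov formula that is only known to converge conditionally, and we prove that formula.
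\end{abstract}

\maketitle

\section{Introduction}

A cusp form $\varphi$ for $SL(3,\Z)$ lies in the generalized principal series when its minimal $SO(3)$-type has dimension $2d+1$ with $d\ge2$. Its spectral parameters are then
\[ \left(\tfrac{d-1}{2}+r_\varphi,\ -\tfrac{d-1}{2}+r_\varphi,\ -2r_\varphi\right),\qquad r_\varphi=it_\varphi\in i\R. \]
Let $\mathcal S^d$ be a Hecke eigenbasis of these forms in weight $d$. The subject of this paper is the remainder
\[ E_d(I):=\sum_{\substack{\varphi\in\mathcal S^d\\ t_\varphi\in I}}\frac1{L(1,\Ad\varphi)}-\int_I m_d(t)\,dt,
\qquad m_d(t):=\frac{3(d-1)}{32\pi^5}\left(\frac{(d-1)^2}4+9t^2\right). \]
The main theorem of Buttcane's paper \cite{WeylII} states that $E_d(I)\ll d(d+T)^2$ when $d\ge3$ and $I$ is an interval of length greater than $2$ at height $O(T)$. The proof smooths by a Gaussian of width $(\log(d+T))^{-1/2}$. It is remarked there that this could be made to save a small power of the logarithm, and that this is about the limit of the argument. We save the whole logarithm and remove the restrictions on the weight and the length.

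\begin{thm}\label{thm:Weyl}
Let $d\ge2$ and let $I$ be any interval with endpoints $x_1\le x_2$. As $d+|x_1|+|x_2|\to\infty$,
\[ |E_d(I)|\le(\pi+o(1))\sum_{j=1}^2\frac{m_d(x_j)}{\log\left(d^4(d+|x_j|)^{10}\right)}. \]
In particular, $E_d(I)\ll d(d+T)^2/\log(d+T)$ for all $I\subset[-T,T]$.
\end{thm}

So the Weyl law is an asymptotic formula on an interval near $T$ once its length times $\log(d+T)$ tends to infinity. The gaps in the spectrum near $T$ are at most $(2\pi+o(1))/\log(d^4(d+T)^{10})$. For example, every large weight contains a form with $0<t_\varphi\le(\frac\pi7+o(1))/\log d$, and such a form is not self-dual.

An interval of unit length has mass $\asymp d(d+T)^2$, so one might guess that its remainder is about $d^{1/2}(d+T)$. This is false in the weight aspect, in every part of the spectrum.

\begin{thm}\label{thm:Omega}
There are absolute constants $c,C>0$ with the following property. If $d\ge2$, $T\ge0$ and $C\le H\le\sqrt{\log(d+T)}$, then $[T-H,T+H]$ contains intervals $I^+$ and $I^-$ with
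\[ \pm E_d(I^\pm)\ge c\,\frac{d(d+T)^{1-C/H^2}}{\log(d+T)}. \]
\end{thm}

For the largest $H$ the right side is $\asymp d(d+T)/\log(d+T)$. For $T=0$ and $H$ large but fixed, it is at least $d^{2-\epsilon}$, against a total mass $\asymp d^3$. The cause is not the $O(d)$ symmetric-square lifts. It is a second term in the Weyl law, which we compute in Corollary \ref{cor:TwoTerm}.

The two theorems leave a gap of a factor $d+T$, and we have not been able to close it. We expect the lower bound to be correct up to $(d+T)^\epsilon$, and Corollary \ref{cor:TwoTerm} proves this after smoothing at the scale $1/\log(d+T)$. Since $I$ may be a point, any improvement in the order of Theorem \ref{thm:Weyl} would save more than a logarithm in the weighted multiplicity of an eigenvalue. To our knowledge, that is open even for the modular surface.

The closest earlier results are on $GL(2)$. Sarnak \cite{Sarnak} observed that the Kuznetsov formula resolves shorter spectral intervals than the Selberg trace formula, and Li \cite{Li} proved a weighted Weyl law with remainder for the modular surface. Our use of Beurling's function follows its use for the zeros of $\zeta(s)$ by Goldston and Gonek \cite{GG}. Lower bounds obtained by tuning a test function to one term of a trace formula go back to Selberg and Hejhal \cite{Hejhal}; see also \cite{JP}. On $GL(3)$, we start from the Kuznetsov formula of \cite{WeylII} and from the remark in \cite[sect.~9]{WeylII} that the residues of its long-element kernel are Bessel functions. The same formula was applied to subconvexity by Blomer and Buttcane \cite{BB}. At $d=2$, Buttcane \cite{ArithII} showed that the geometric side converges conditionally. He also stated, without including a proof, that the Kuznetsov formula and the Weyl law of \cite{WeylII} extend to that weight. We prove the formula in section \ref{sect:Two}, using his bound for smooth sums of Kloosterman sums.

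\section{Some notation}

Throughout, $\nu=d-1$, $R_t=d+|t|$ and $e(x)=e^{2\pi ix}$. Implied constants do not depend on $d$. We regard $E_d$ as a signed measure on $\R$ and write $E_d(h)=\int h\,dE_d$. A function $h$ is \emph{admissible} if it is entire and decays faster than any power in every horizontal strip. We put $\check h(t)=h(-t)$. The variables $t$, $r$ and $u$ are always related by $u=3r=3it$.

The hyper-Kloosterman sum is
\[ \Kl(a;q)=\sum_{xyz\equiv a\ (\mathrm{mod}\ q)}e\left(\frac{x+y+z}q\right). \]
For $\varepsilon\in\{\pm1\}^2$ and $c\in\N^2$, we write $S^\varepsilon(c)$ for the long-element Kloosterman sum $S(\varepsilon_1,\varepsilon_2,1,1;c_1,c_2)$ of \cite[sect.~2.2]{BB}. Directly from its definition,
\begin{equation}\label{eq:Ssym}
S^{\varepsilon_1,\varepsilon_2}(c_1,c_2)=S^{\varepsilon_2,\varepsilon_1}(c_2,c_1).
\end{equation}

Fix a smooth $\chi\ge0$, supported in $[\frac12,2]^2$, such that $\sum_C\chi(z/C)=1$ for $z\in(\R^+)^2$. Here $C=(C_1,C_2)$ runs over pairs of integer powers of $2$, and the division is coordinatewise. We write $|C|=C_1C_2$. To sum a series $\sum_c a(c)$ \emph{dyadically} is to form $\sum_C\big(\sum_c\chi(c/C)a(c)\big)$.

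The group $G=SL(3,\R)$ appears only in section \ref{sect:Two}. We put $\Gamma=SL(3,\Z)$ and use the Iwasawa decomposition $G=UY^+K$ of \cite{WeylII}. Thus $y\in Y^+$ is proportional to $\mathrm{diag}(y_1y_2,y_1,1)$, and $dg=dx\,dy\,dk$ with $dy=dy_1dy_2/(y_1y_2)^3$. The character $\psi$ of $U$ is $e(x_1+x_2)$, where $x_1,x_2$ are the entries just above the diagonal. For $g=xyk$, let
\[ \xi(g)=(\xi_1,\xi_2)=\big((y_1^2y_2)^{-1/3},(y_1y_2^2)^{-1/3}\big). \]
These are the lengths of the last row of $g$ and of the wedge product of its last two rows.

\section{Results}

The remainder is governed by a Dirichlet series in one variable, $Z_d=Z_{d,4}+Z_{d,l}$, where
\begin{align*}
Z_{d,4}(u)&=\sum_{q\ge1}\frac{\kappa_d(q)}{q^{2+2u}},\qquad \kappa_d(q)=2\Re\big(i^{-d}\Kl(1;q)\big),\\
Z_{d,l}(u)&=2\pi\sum_{c\in\N^2}\frac{S^{+-}(c)+(-1)^dS^{--}(c)}{c_1^{1+u}c_2}J_\nu\left(\frac{4\pi\sqrt{c_1}}{c_2}\right).
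\end{align*}
In section \ref{sect:Zeta} we show that it converges absolutely for $\Re u>\frac34$. Its gamma factor is
\[ \gamma_d(u)=\frac{3\nu}{16\pi^4}(2\pi)^{2u}\frac{\Gamma(\frac\nu2+1-u)}{\Gamma(\frac\nu2+u)}. \]
In weight two there is one more term, defined for $\Re u<\frac12$ by
\[ \Upsilon(u)=\frac{3(u^2-\frac14)}{16\pi^4}\Gamma(u-\tfrac12)\sum_{\varepsilon=\pm1}e^{\frac{\varepsilon\pi i}2(u-\frac12)}\sum_{q\ge1}\frac{\Kl(-\varepsilon;q)}{q^2}\left(\frac{2\pi}q\right)^{\frac32-u}. \]
For admissible $h$ and any $\beta\in(\frac34,1]$, set
\[ \mathcal Z(h)=\int_{\Im t=-\beta/3}h(t)\gamma_d(3it)Z_d(3it)\,dt,\qquad
\mathcal Y(h)=\delta_{d=2}\int_\R h(t)\Upsilon(3it)\,dt. \]
In section \ref{sect:Technical} we prove the technical form of the Weyl law.

\begin{thm}\label{thm:Technical}
For $d\ge2$, admissible $h$ and $\epsilon>0$,
\[ E_d(h)=\mathcal Z(h)+\mathcal Z(\check h)+\mathcal Y(h)+\mathcal Y(\check h)+O_\epsilon(\|h\|_\epsilon), \]
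where
\[ \|h\|_\epsilon=\max_{|y|\le\epsilon}\int_\R|h(x+iy)|\,(d+R_x^{1/2})R_x^\epsilon\,dx. \]
For $d\ge3$ the maximum may be replaced by the value at $y=0$.
\end{thm}

For test functions of width $\asymp1/\log(d+T)$ this gives a two-term law with a power saving.

\begin{cor}\label{cor:TwoTerm}
Fix $\delta>0$ and $g(z)=\int\hat g(v)e^{ivz}dv$, with $\hat g$ smooth and supported in $[-1,1]$. Let $d\ge3$, $T\ge0$, $R=d+T$ and $1\le L\le(6-\delta)\log(dR)$. Then for $h(t)=g(L(t-T))$,
\[ E_d(h)=2\int_\R h(t)\Re\bigg(\gamma_d(3it)\sum_{q\le d}\frac{\kappa_d(q)}{q^{2+6it}}\bigg)dt+O\big((d+R^{1/2})R^\epsilon\big). \]
\end{cor}

Here $|\gamma_d(3it)|\asymp dR_t$. For instance, when $t$ is bounded and $d$ is large and even, the term $q=1$ adds approximately
\[ (-1)^{d/2}\frac{16\pi}{d}\cos\left(6t\log\frac d{4\pi}\right)m_d(t) \]
to the density $m_d(t)$.

Theorems \ref{thm:Weyl} and \ref{thm:Omega} are deduced from Theorem \ref{thm:Technical} in sections \ref{sect:Weyl} and \ref{sect:Omega}. At $d=2$, all three rest on the following result, which is proved in section \ref{sect:Two}.

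\begin{thm}\label{thm:Two}
The Kuznetsov formula \eqref{eq:Kuz} holds for $d=2$ and all admissible $h$, provided the long-element term is summed dyadically.
\end{thm}

\section{Background}

\subsection{The Kuznetsov formula}
We take \cite[Theorems 4 and 7]{WeylII} at $m=n=(1,1)$ and multiply by $3/2\pi$. The Kloosterman sums are written out in \cite[sect.~2]{BB}. At these indices the $w_4$ and $w_5$ sums are $q\Kl(\pm1;q)$, with moduli $q$ and $q^2$. For $d\ge3$ and admissible $h$, the formula reads
\begin{equation}\label{eq:Kuz}
E_d(h)=-\mathcal E(h)+\mathcal K_4(h)+\mathcal K_4(\check h)+\mathcal K_l(h),
\end{equation}
where
\begin{align*}
\mathcal K_4(h)&=\sum_{\varepsilon=\pm1}\sum_{q\ge1}\frac{\Kl(-\varepsilon;q)}{q^2}\int_\R h(t)m_d(t)K_4^\varepsilon(q,3it)\,dt,\\
\mathcal K_l(h)&=\sum_{\varepsilon\in\{\pm1\}^2}\sum_{c\in\N^2}\frac{S^\varepsilon(c)}{c_1c_2}\int_\R h(t)m_d(t)K_l^\varepsilon(c,3it)\,dt.
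\end{align*}
The Eisenstein term $\mathcal E(h)$ is a sum over the holomorphic cusp forms of weight $d$ for $SL(2,\Z)$. It vanishes at $d=2$, and by \cite[sect.~9]{WeylII} it satisfies
\begin{equation}\label{eq:Eis}
\mathcal E(h)\ll d\int_\R|h(t)|R_t^\epsilon\,dt.
\end{equation}
With $Q(s)=\Gamma(\frac\nu2+s)/\Gamma(\frac\nu2+1-s)$, the kernels are
\begin{align*}
K_4^\varepsilon(q,u)&=2\pi(\varepsilon i)^d\int\left(\frac{2\pi}q\right)^{-u-3s}Q(s)\Gamma(s+u)e^{\frac{\varepsilon\pi i}2(s+u)}\frac{ds}{2\pi i},\\
K_l^\varepsilon(c,u)&=4\pi^2\iint\left(\frac{c_1}{c_2}\right)^u\left(\frac{4\pi^2c_2}{c_1^2}\right)^{-s_1}\left(\frac{4\pi^2c_1}{c_2^2}\right)^{-s_2}B^\varepsilon\,Q(s_1)Q(s_2)\frac{ds_1ds_2}{(2\pi i)^2}.
\end{align*}
In terms of the beta function, $B^{++}=0$ and
\begin{gather*}
B^{--}=(-1)^dB(s_1+u,s_2-u),\\
B^{+-}=B(s_1+u,1-s_1-s_2),\qquad B^{-+}=B(s_2-u,1-s_1-s_2).
\end{gather*}
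The contours are of Barnes type. We may take vertical lines $\Re s=-\sigma$ with $0<\sigma<\min(1,\frac\nu2)$, indented to pass just to the right of $s=-u$, $s_1=-u$ and $s_2=u$. Note that
\begin{equation}\label{eq:gamma}
\gamma_d(u)=(2\pi)^{1+2u}Q(-u)m_d(t).
\end{equation}

\subsection{Kloosterman sums}
The bounds of Deligne and Smith \cite{Smith} and of Stevens \cite{Stevens} (see also \cite{Sums}) give
\begin{equation}\label{eq:Weil}
\Kl(\pm1;q)\ll q^{1+\epsilon},\qquad S^\varepsilon(c)\ll(c_1c_2)^{\frac12+\epsilon}\gcd(c_1,c_2)^{\frac12}.
\end{equation}
For $w$ smooth and supported in $[\frac12,2]^2$, there are two estimates:
\begin{equation}\label{eq:Smooth}
\sum_c\frac{S^\varepsilon(c)}{c_1c_2}w(c/C)\ll
\begin{cases}
|C|^{\frac12+\epsilon}\|w\|_\infty&\text{always},\\
|C|^{\frac25}\|w\|_{C^{N_0}}&\text{if }C_1\le C_2^2\text{ and }C_2\le C_1^2.
\end{cases}
\end{equation}
The first follows from \eqref{eq:Weil}. For the second, \cite[Theorem 4]{ArithII} with $X_1=C_1^2/C_2$ and $X_2=C_2^2/C_1$ gives $O_w(|C|^{5/14+\epsilon})$ for each fixed $w$. By the uniform boundedness principle, the dependence on $w$ is through a $C^{N_0}$ norm for some absolute $N_0\ge1$. We use the second estimate only when $d=2$.

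\subsection{Special functions}
In fixed vertical strips and away from poles, Stirling's formula gives
\begin{equation}\label{eq:Stirling}
\begin{gathered}
Q(s)\ll(d+|s|)^{2\Re s-1},\qquad \gamma_d(u)\ll d(d+|u|)^{1-2\Re u},\\
\Upsilon(u)\ll(1+|u|)^{1+\Re u}\quad(\Re u\le\tfrac14).
\end{gathered}
\end{equation}
The bound for $\gamma_d$ is its true order when $d+|u|$ is large. For $x>0$ and $0<\sigma<\frac\nu2$,
\begin{equation}\label{eq:JMellin}
\int_{\Re s=-\sigma}Q(s)x^{-s}\frac{ds}{2\pi i}=J_\nu(2\sqrt x).
\end{equation}
We also use the standard bounds \cite[sects.~10.14, 10.20]{DLMF}
\begin{equation}\label{eq:JBounds}
|J_\nu(x)|\le\min\left\{1,\left(\frac{ex}{2\nu}\right)^\nu\right\},\qquad J_\nu(x)\ll|x^2-\nu^2|^{-1/4}.
\end{equation}

\subsection{Majorants}
Beurling's function \cite{Vaaler}, suitably rescaled, is an entire function $b_0$ of exponential type $1$. It is bounded on $\R$ and satisfies $b_0(x)\ge\one_{x\ge0}$ and $\int(b_0-\one_{x\ge0})dx=\pi$. Since $m_d$ grows quadratically, we need a version with faster decay.

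\begin{lem}\label{lem:Beurling}
For each $\epsilon>0$ there are entire functions $b^\pm$ such that $b^-(x)\le\one_{x>0}\le\one_{x\ge0}\le b^+(x)$ on $\R$ and, for every $N$,
\[ \int_\R|b^\pm(x)-\one_{x\ge0}|\,dx\le\pi+\epsilon,\qquad b^\pm(x+iy)-\one_{x\ge0}\ll_{N,\epsilon}\frac{e^{|y|}}{(1+|x|)^N}. \]
\end{lem}

\begin{proof}
Let $\delta>0$ be small. Choose a Schwartz function $p\ge0$ of integral $1$, with Fourier transform supported in $[-\delta,\delta]$ and with $p_0:=\min_{[0,1]}p>0$. Put $P(x)=\int_{-\infty}^xp$ and
\[ b(x)=\big(P(x+X)-P(x-X)\big)b_0(x)+P(x-X)+\frac1{p_0}\sum_{j\ge0}\big(1-P(j+X)\big)p(x-j). \]
All three terms are non-negative. For $x\ge0$, the first two add up to at least $P(x+X)$ and the third is at least $1-P(x+X)$. Hence $b\ge\one_{x\ge0}$.

The difference $b-\one_{x\ge0}$ is at most the sum of $b_0-\one_{x\ge0}$, of $P(x-X)\one_{x<0}$, and of the third term. The integrals of the last two tend to zero as $X\to\infty$. Finally, $b'$ is Schwartz with Fourier transform supported in $[-1-\delta,1+\delta]$, so $b'(x+iy)\ll e^{(1+\delta)|y|}(1+|x|)^{-N-1}$, which we integrate horizontally. For large $X$ we may therefore take $b^+(x)=b(x/(1+\delta))$ and $b^-(x)=1-b^+(-x)$.
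\end{proof}

\section{The Kloosterman Zeta Function}\label{sect:Zeta}

By \eqref{eq:Weil}, $Z_{d,4}(u)\ll1$ on $\Re u\ge\beta$ for any fixed $\beta>0$. In the long-element series the Bessel function saves a power of the weight. This saving produces the factor $d^4$ in Theorem \ref{thm:Weyl}.

\begin{lem}\label{lem:Zeta}
Fix $\beta>\frac34$. On $\Re u\ge\beta$ the double series $Z_{d,l}(u)$ converges absolutely and is $O(d^{\frac12-2\beta+\epsilon})$. In particular, it is $O(d^{-1})$.
\end{lem}

\begin{proof}
Take $\epsilon$ small enough that $\alpha:=\beta+\frac12-\epsilon>\frac54$. If $\frac\nu2\le\alpha-1$, then $d$ is bounded and $\beta>1$, so the claim follows from the case $\beta=\frac78$. We may thus assume $\frac\nu2>\alpha-1$.

Write $c=(gm,gl)$ with $g=\gcd(c_1,c_2)$, and put $m_0=gl^2(\nu/4\pi)^2$. By \eqref{eq:Weil}, the series is majorized by
\[ \sum_{g,l\ge1}g^{\epsilon-\alpha}\,l^{\epsilon-\frac12}\sum_{m\ge1}m^{-\alpha}\big|J_\nu\big(\nu\sqrt{m/m_0}\big)\big|. \]
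We apply \eqref{eq:JBounds} in three ranges. For $m\le m_0/4$ the Bessel function is at most $(e/4)^\nu(4m/m_0)^{\nu/2}$. For $|m-m_0|<1$ it is at most $1$. Elsewhere it is $O(\nu^{-1/2}|m/m_0-1|^{-1/4})$. Since $m_0\gg\nu^2$, each range contributes $O(\nu^{-1/2}m_0^{1-\alpha})$ to the inner sum. The total is
\[ \ll\nu^{\frac32-2\alpha}\sum_{g,l\ge1}g^{1-2\alpha+\epsilon}\,l^{\frac32-2\alpha+\epsilon}\ll d^{\frac12-2\beta+2\epsilon}.\qedhere \]
\end{proof}

\section{The Technical Weyl Law}\label{sect:Technical}

We now prove Theorem \ref{thm:Technical} by evaluating the right side of \eqref{eq:Kuz} for all $d\ge2$, with $\mathcal K_l$ summed dyadically when $d=2$. The Eisenstein term is covered by \eqref{eq:Eis}. Let $\eta>0$ be small in terms of $\epsilon$.

The integrals in $\tau$ below are all estimated by splitting at $|\tau\pm3x|=R_x/2$. Inside this range $d+|\tau|\asymp R_x$, and outside it $|\tau\pm3x|\asymp R_x+|\tau|$.

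\subsection{The $w_4$ term}
Move the contour in $K_4^\varepsilon$ to $\Re s=-1+\eta$. The pole at $s=-u$ contributes
\[ (\varepsilon i)^d(2\pi)^{1+2u}q^{-2u}Q(-u). \]
We have $\sum_\varepsilon(\varepsilon i)^d\Kl(-\varepsilon;q)=\kappa_d(q)$, and $\gamma_d$ is holomorphic on $\Re u<\frac32$. So we may use \eqref{eq:gamma}, move each $t$-integral to $\Re u=\beta$, and sum over $q$. This gives the part of $\mathcal Z(h)$ that comes from $Z_{d,4}$.

When $d=2$ we also cross the pole of $Q$ at $s=-\frac12$, which has residue $1$ and gives $\mathcal Y(h)$. For $t=x\in\R$, the shifted integral is
\[ \ll q^{-3+3\eta}\int_\R\frac{d\tau}{(d+|\tau|)^{3-2\eta}(1+|\tau+3x|)^{\frac32-\eta}}\ll q^{-2}d^{-1}R_x^{-\frac32+\eta}. \]
Since $m_d(x)\ll dR_x^2$, it contributes $O(\int|h(x)|R_x^{1/2+\eta}dx)$.

\subsection{The long-element term}
Choose $\sigma$ with $|\sigma-\frac12|\le\eta$ and $\sigma<\frac\nu2$, and remove the indentations from the contours. The residue of $B^\varepsilon$ at $s_1=-u$ is $\delta_{\varepsilon_2=-1}\varepsilon_1^d$, which does not depend on $s_2$. Hence there is no double residue, and by \eqref{eq:JMellin} this pole contributes
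\[ \delta_{\varepsilon_2=-1}\,\varepsilon_1^d\,(2\pi)^{2+2u}c_1^{-u}Q(-u)J_\nu\left(\frac{4\pi\sqrt{c_1}}{c_2}\right) \]
to $K_l^\varepsilon$. After moving to $\Re u=\beta$, the sum over $c$ converges absolutely by Lemma \ref{lem:Zeta}, and it supplies the rest of $\mathcal Z(h)$. By \eqref{eq:Ssym}, the pole at $s_2=u$ does the same for $\mathcal Z(\check h)$.

It remains to bound the integral over the lines $s_j=-\sigma+i\tau_j$. Put $T_j=d+|\tau_j|$, and suppose $|\Re u|\le\eta$ and $\Im u=3x$. For every $\varepsilon$, Stirling's formula gives
\[ B^\varepsilon Q(s_1)Q(s_2)\ll\frac{(R_xT_1T_2)^{O(\eta)}\,(1+|\tau_1+\tau_2|)^{3/2}}{(1+|\tau_1+3x|)(1+|\tau_2-3x|)\,T_1^2T_2^2}. \]
We bound $(1+|\tau_1+\tau_2|)^{3/2}$ by $T_1^{3/2}+T_2^{3/2}$, which separates the variables, and use
\[ \int_\R\frac{(d+|\tau|)^{-\frac12+O(\eta)}}{1+|\tau\pm3x|}d\tau\ll R_x^{-\frac12+O(\eta)},\qquad
\int_\R\frac{(d+|\tau|)^{-2+O(\eta)}}{1+|\tau\pm3x|}d\tau\ll\frac{R_x^{-1+O(\eta)}}d. \]
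The result is
\begin{equation}\label{eq:Lines}
|m_d(t)|\iint\big|B^\varepsilon Q(s_1)Q(s_2)\big|(R_xT_1T_2)^\eta\,d\tau_1d\tau_2\ll R_x^{\frac12+O(\eta)}.
\end{equation}
The factor of the integrand that involves $c$ has modulus $\asymp(c_1c_2)^{-\sigma}(c_1/c_2)^{\Re u}$.

If $d\ge3$, take $\sigma=\frac12+\eta$ and keep $t$ real. The sum over $c$ then converges absolutely by \eqref{eq:Weil}, and \eqref{eq:Lines} completes the proof.

If $d=2$, take $\sigma=\frac12-\eta/(20N_0)$. For each dyadic block $C$, move $t$ so that $\Re u=-\eta$ if $C_1\ge C_2$, and $\Re u=\eta$ otherwise. No poles are crossed. If $C_1>C_2^2$ or $C_2>C_1^2$, this gains a factor $|C|^{-\eta/3}$ over the first bound in \eqref{eq:Smooth}. Otherwise the second bound in \eqref{eq:Smooth} applies, and the gain is
\[ \min\big\{1,(R_xT_1T_2)^{N_0}|C|^{-\frac1{10}}\big\}\le(R_xT_1T_2)^\eta|C|^{-\eta/(10N_0)}. \]
In both cases the sum over the block, taken inside the integrals, is
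\[ \ll(R_xT_1T_2)^\eta|C|^{-\eta/(30N_0)}. \]
By \eqref{eq:Lines}, the sum over $C$ converges absolutely and is $O(\|h\|_\epsilon)$. This proves Theorem \ref{thm:Technical}, subject to Theorem \ref{thm:Two} when $d=2$.

We record one consequence for section \ref{sect:Two}: at $d=2$, the right side of \eqref{eq:Kuz} is bounded by a constant times
\begin{equation}\label{eq:Norm}
\|h\|_*:=\sup_{|\Im t|\le1/3}(1+|t|)^5|h(t)|.
\end{equation}

\subsection{The proof of Corollary \ref{cor:TwoTerm}}
Here $h(x+iy)\ll_Ne^{L|y|}(1+|x-T|)^{-N}$, so the error term of Theorem \ref{thm:Technical} is acceptable. In $\mathcal Z(h)$ and $\mathcal Z(\check h)$, move the terms $q\le d$ of $Z_{d,4}$ back to real $t$. They give the stated main term.

Move the rest of $Z_d$ to $\Re u=A$, where $A\notin\frac12\Z$ is large and fixed. On that line it is $O(d^{1-2A})$ by Lemma \ref{lem:Zeta}. By \eqref{eq:Stirling}, the integral is
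\[ \ll e^{LA/3}\,dR^{1-2A}\,d^{1-2A}\le d^2R(dR)^{-\delta A/3}\ll1. \]
Poles of $\gamma_d$ are crossed only if $d<2A$. They lie on $\Re t=0$, where $h\ll R^{O(A)}(1+T)^{-N}\ll1$. \qed

\section{The Weyl Law}\label{sect:Weyl}

We now prove Theorem \ref{thm:Weyl}. Fix a small $\epsilon>0$, and put
\[ R=\max_jR_{x_j},\qquad L_j=(1-\epsilon)\log\big(d^4R_{x_j}^{10}\big), \]
so that $e^{L_j}\le R^{14}$. With $b^\pm$ from Lemma \ref{lem:Beurling}, define
\[ h^\pm(t)=b^\pm\big(L_1(t-x_1)\big)-b^\mp\big(L_2(t-x_2)\big). \]
These functions are admissible, and $h^-\le\one_I\le h^+$ on $\R$. The weights $1/L(1,\Ad\varphi)$ are positive, so
\begin{align*}
\pm E_d(I)&\le\int_\R|h^\pm-\one_I|\,m_d\,dt+|E_d(h^\pm)|\\
&\le(\pi+\epsilon)\sum_j\frac{m_d(x_j)}{L_j}+O(dR)+|E_d(h^\pm)|.
\end{align*}
The first term is $\asymp dR^2/\log R$ and $\epsilon$ is arbitrary. It is therefore enough to show that $E_d(h^\pm)\ll dR^{2-\epsilon}$. We use Theorem \ref{thm:Technical} and the bound
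\[ h^\pm(x+iy)\ll\one_{[x_1,x_2]}(x)+\sum_je^{L_j|y|}(1+|x-x_j|)^{-10}. \]
The estimates below apply equally to $\check h^\pm$.

The error term of Theorem \ref{thm:Technical} is $O(dR^{3/2+\epsilon})$. We move the $Z_{d,4}$ part of $\mathcal Z$ to $\Re u=\frac14$, where \eqref{eq:Stirling} bounds it by
\[ dR^{1/2}(R+R^{14/12})\ll dR^{5/3}. \]
We move $\mathcal Y$ to $\Re u=-\frac14$, where it is $\ll R^{3/4}(R+R^{14/12})\ll R^{23/12}$. For the $Z_{d,l}$ part, take $\beta=\frac34+\frac\epsilon4$. On this line $\gamma_dZ_{d,l}\ll R_x^{-1/2}$ by Lemma \ref{lem:Zeta}, and $e^{L_j\beta/3}\le(dR_{x_j}^{5/2})^{1-\epsilon/2}$. Its contribution is therefore
\[ \ll R^{1/2}+\sum_j\big(dR_{x_j}^{5/2}\big)^{1-\frac\epsilon2}R_{x_j}^{-1/2}\ll dR^{2-\epsilon}. \]
This proves the theorem. \qed

\section{The Lower Bound}\label{sect:Omega}

In this section $T\ge0$ and $R=d+T$ is large, as is forced by the hypotheses of Theorem \ref{thm:Omega}. Put
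\[ (\Phi(u),\varpi)=\begin{cases}(\gamma_d(u)Z_d(u),\ 6)&\text{if }d\ge3,\\ (\Upsilon(-u),\ 3)&\text{if }d=2.\end{cases} \]
Far enough to the right, $\Phi$ oscillates at essentially one frequency.

\begin{lem}\label{lem:Leading}
There is a number $A=A(d)>1$, with $A\notin\frac12\Z$ and taking only finitely many values, for which the following holds. For large $R$ there are $\omega=\varpi\log R+O(1)$ and $V\in\C$ with $|V|\asymp dR$ such that
\[ \left|e^{\omega A/3+i\omega x}\,\Phi\big(A+3i(T+x)\big)-V\right|\le\tfrac12|V|\qquad(|x|\le R^{1/4}). \]
\end{lem}

\begin{proof}
Let $d\ge3$. We first show that the Dirichlet series $Z_d$ is not identically zero. If it were, Theorem \ref{thm:Technical} would give $E_d(h)\ll_d\int|h(x)|(1+|x|)dx$. By Theorem \ref{thm:Weyl} there is some $\varphi\in\mathcal S^d$. Taking $h(t)=e^{-\lambda(t-t_\varphi)^2}$ and letting $\lambda\to\infty$, we would get $1/L(1,\Ad\varphi)\le0$, which is false.

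By choosing $A$ so that the first non-zero term dominates, we find for each $d$ a triple $(a,n,A)$ with $a\ne0$, $n\in\N$ and
\begin{equation}\label{eq:Dominant}
|n^uZ_d(u)-a|\le\tfrac14|a|\qquad\text{on }\Re u=A.
\end{equation}
Finitely many triples suffice for all $d$. Indeed, $Z_{d,4}$ depends only on $d$ modulo $4$, and it is non-zero: for even $d$ we have $\kappa_d(1)=\pm2$, and for odd $d$ we have $\kappa_d(3)=\pm3\sqrt3$, because $\Kl(1;3)=1+3e(\frac23)$. Choose triples for these four series with $\frac18$ in place of $\frac14$. Since $Z_{d,l}\ll d^{-1}$, they satisfy \eqref{eq:Dominant} for all large $d$.

For $|x|\le R^{1/4}$, Stirling's formula gives
\[ \frac{\partial}{\partial x}\log\gamma_d\big(A+3i(T+x)\big)=-6i\log\frac{|\frac\nu2+3iT|}{2\pi}+O\left(\frac{1+|x|}R\right). \]
So we may take
\[ \omega=6\log\frac{|\frac\nu2+3iT|}{2\pi}+3\log n,\qquad V=a\,e^{\omega A/3}n^{-A-3iT}\gamma_d(A+3iT), \]
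and then $|V|\asymp R^{2A}\cdot dR^{1-2A}=dR$.

Now let $d=2$, so that $T$ is large. In $\Upsilon(-u)$ the term $\varepsilon=-1$ is exponentially small, and for large $A$ the term $q=1$ dominates the series as in \eqref{eq:Dominant}. That term is a constant multiple of $(u^2-\frac14)(2\pi)^u\Gamma(-u-\frac12)e^{-\pi iu/2}$. It has size $\asymp R^{1-A}$, and its logarithmic derivative in $x$ is $-3i\log(3T/2\pi)+O((1+|x|)/R)$. We take $\omega=3\log(3T/2\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Omega}]
Put $\lambda=10H^{-2}\log R$, so that $10\le\lambda\le\log R$, and put $X=e^{\lambda A^2/9}=R^{O(1/H^2)}$. Define
\[ h(t)=\frac{|V|}V\exp\Big(-\lambda\big(t-T+\tfrac{iA}3\big)^2+i\omega(t-T)\Big),\qquad h_0(t)=Xe^{-\lambda(t-T)^2}. \]
Then $|h|=h_0$ on $\R$. If $C$ is large enough, then for $|y|\le\frac13$,
\begin{equation}\label{eq:hBound}
e^{\omega y}|h(x+iy)|,\ \ |h_0(x+iy)|\ \le\ R^{1/10}e^{-\lambda(x-T)^2}.
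\end{equation}

Apply Theorem \ref{thm:Technical} to $h$ and to $h_0$. One of the resulting terms is $\int h(t)\Phi(3it)dt$: it is $\mathcal Z(h)$ if $d\ge3$, and $\mathcal Y(\check h)$ if $d=2$. Every other term is $O(dR^{9/10})$. This follows from \eqref{eq:Stirling} and \eqref{eq:hBound}, on placing the $\mathcal Z$ integrals on $\Re u=1$ and the $\mathcal Y$ integrals on $\Re u=-\frac14$. Only for $\mathcal Z(h)$ at $d=2$ is the factor $e^{-\omega y}$ large on these lines, and there $e^{\omega/3}\ll R$ is cancelled by $\gamma_2\ll R_x^{-1}$.

Move the distinguished integral to the line $t=T+x-\frac{iA}3$. Poles are met only if $d$ is bounded, and they lie on $\Re t=0$, where $h\ll R^{O(1)}e^{-T^2}$. The range $|x|>R^{1/4}$ is also negligible. On the rest of the line, Lemma \ref{lem:Leading} shows that the real part of the integrand is at least $\frac12|V|e^{-\lambda x^2}$. Hence the non-negative functions $p^\pm=h_0\pm\Re h$ on $\R$ satisfy
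\begin{equation}\label{eq:Resonance}
\pm E_d(p^\pm)\gg dR\lambda^{-1/2}.
\end{equation}

By Theorem \ref{thm:Weyl}, the total variation of $E_d$ on $[x,x+1]$ is $O(dR_x^2)$. Since $e^{-\lambda H^2}=R^{-10}$, the complement of $J=[T-H,T+H]$ contributes $O(1)$ to \eqref{eq:Resonance}. On $J$ we write
\[ \int_Jp^\pm\,dE_d=\int_0^\infty E_d\big(\{t\in J:p^\pm(t)>v\}\big)\,dv. \]
The set on the right is a disjoint union of $n(v)$ intervals, where
\[ \int_0^\infty n(v)\,dv\le\int_\R|(p^\pm)'|\,dt\ll X\lambda^{-1/2}\log R. \]
So one of these intervals satisfies $\pm E_d(I^\pm)\gg dR/(X\log R)$.
\end{proof}

\section{Conditional convergence and weight $d=2$}\label{sect:Two}

It remains to prove Theorem \ref{thm:Two}. The Poincar\'e series used in \cite{WeylII} is not absolutely convergent at $d=2$. We cut it into compactly supported pieces, add them up in $L^2$ using the spectral gap, and then rearrange the geometric side using \eqref{eq:Smooth}.

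\subsection{The Whittaker function}
Let $W(g,r)$ be the row vector $W^{2*}(g,r)$ of \cite{WeylII}. It satisfies $W(xyk,r)=\psi(x)W(y,r)\mathcal D(k)$, where $\mathcal D$ is the five-dimensional representation of $K$. Each entry of $W(y,r)$ is a fixed linear combination of the Barnes integrals
\begin{equation}\label{eq:WMB}
\iint(2\pi y_1)^{1-s_1}(2\pi y_2)^{1-s_2}\Gamma(\tfrac12+s_1-r)\Gamma(\tfrac12+s_2+r)B\left(\tfrac{j+s_1+2r}2,\tfrac{\ell+s_2-2r}2\right)ds
\end{equation}
with $j,\ell\in\{0,1,2\}$. The two spectral weights of \cite{WeylII} are
\[ \mathbf c(r)=\frac{2\pi}{\Gamma(\frac32+3r)\Gamma(\frac32-3r)},\qquad \mathbf s(r)=\frac{\cos3\pi r}{8\pi^4i}. \]
Let $F$ be entire, with $F(r)\ll e^{-\delta|r|^2}$ in vertical strips for some $\delta>0$, and put
\[ f(g)=\int_{\Re r=0}F(r)W(g,r)\mathbf s(r)\,dr. \]
For a function $\phi$ on $\Gamma\backslash G$, write $W_\phi(g)=\int_{U(\Z)\backslash U}\phi(xg)\overline{\psi(x)}dx$. We use four results of \cite{WeylII}, all valid at $d=2$.

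\begin{enumerate}
\item[(a)] (Theorem 2.) $\mathbf c(r)\int_{Y^+}W(y,r)W(y,-r)^Ty_1^2y_2\,dy=1$ on $\Re r=0$.
\item[(b)] (Theorem 3.) $\int_{Y^+}f(y)\overline{W(y,r)}^Tdy=F(r)$ on $\Re r=0$.
\item[(c)] (Lemma 11.) The formal Bruhat expansion of the $\psi$-Fourier coefficient of $\sum_{U(\Z)\backslash\Gamma}f(\gamma g)$ consists of Kloosterman sums times orbital integrals $\int f(cvwxg)\overline{\psi(x)}dx$. Here $w\in\{I,w_4,w_5,w_l\}$, $v$ is a diagonal sign matrix, $c=\mathrm{diag}(1/c_2,c_2/c_1,c_1)$, and $x$ runs over $U\cap w^{-1}U^Tw$. Term by term, this expansion equals $\frac{2\pi}3$ times
\[ \int hm_2\,dt+\mathcal K_4(h)+\mathcal K_4(\check h)+\mathcal K_l(h),\qquad h(t)=F(r)\mathbf c(r)W(g,r). \]
\item[(d)] (Section 11 and Proposition 12; see also \cite[sect.~2.1]{BB}.) For $L^2$-normalized $\varphi\in\mathcal S^2$ we have $W_\varphi=\rho_\varphi W(\cdot,r_\varphi)$, where $|\rho_\varphi|^2/\mathbf c(r_\varphi)=2\pi/(3L(1,\Ad\varphi))$. The sum of these weights over $|t_\varphi-T|\le1$ is $O((1+|T|)^3)$.
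\end{enumerate}

\begin{lem}\label{lem:Decay}
If $\sigma_1+\sigma_2>-1$, then $f(y)$ and each derivative $(y_1\partial_{y_1})^{n_1}(y_2\partial_{y_2})^{n_2}f(y)$ is $O(y_1^{1-\sigma_1}y_2^{1-\sigma_2})$.
\end{lem}

\begin{proof}
By \eqref{eq:WMB}, it suffices to show that
\[ \Psi(s)=\int F(r)\cos(3\pi r)\Gamma(\tfrac12+s_1-r)\Gamma(\tfrac12+s_2+r)\frac{\Gamma(\frac{j+s_1+2r}2)\Gamma(\frac{\ell+s_2-2r}2)}{\Gamma(\frac{j+\ell+s_1+s_2}2)}dr \]
continues holomorphically from $\Re s_1,\Re s_2>0$ to $\Re(s_1+s_2)>-1$, with rapid decay in vertical strips.

Deforming the contour continues $\Psi$ meromorphically. It has at most simple poles, along the hyperplanes where a pole of a factor containing $+r$ meets a pole of a factor containing $-r$. There are three cases. The first two gamma factors meet only when $s_1+s_2$ is a negative integer, which is outside our region. The last two meet only when $\frac12(j+\ell+s_1+s_2)$ is a non-positive integer, and the denominator cancels these poles. In the mixed cases the poles meet at a point with $3r\in\frac12+\Z$, where $\cos3\pi r=0$, so the residue vanishes.

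Away from these hyperplanes the contour can be kept away from the poles. The integrand is then $\ll e^{-|s_1|-|s_2|-\delta|r|^2/2}$ by Stirling's formula. Near the hyperplanes the same decay follows from Cauchy's formula.
\end{proof}

For dyadic $D=(D_1,D_2)$, put
\[ f_D(g)=\chi(\xi(g)/D)f(g),\qquad P_D(g)=\sum_{\gamma\in U(\Z)\backslash\Gamma}f_D(\gamma g). \]
Each $P_D$ is smooth and compactly supported on $\Gamma\backslash G$. By Lemma \ref{lem:Decay}, for any $N$, the function $f_D$ and its derivatives in $\log y_1,\log y_2$ are bounded by a constant times
\[ M_D:=|D|^{-\frac32+\epsilon}\left(\frac{D_1}{D_2}+\frac{D_2}{D_1}\right)^{-N}. \]

\subsection{The spectral side}
Let $\mathcal H\subset L^2(\Gamma\backslash G)$ be the orthogonal complement of the constants and of the Eisenstein series induced from the constant function on a maximal parabolic. These have no $\psi$-Fourier coefficient, so every compactly supported Poincar\'e series attached to $\psi$ lies in $\mathcal H$.

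Each constituent of $\mathcal H$ is either tempered or induced from a complementary series of $GL(2,\R)$ with exponent at most $\theta=\frac5{14}$; see \cite{KS} and \cite[sect.~2]{ArithII}. Suppose $\phi,\phi'\in\mathcal H$, with $\phi$ in a fixed finite set of $K$-types and $\phi'$ smooth. For $a\in Y^+$ with coordinates $a_1,a_2\le1$, we then have the standard bound
\begin{equation}\label{eq:Coeff}
\langle\phi',\phi(\,\cdot\,ak)\rangle\ll(a_1a_2)^{1-\theta-\epsilon}\,\|\phi'\|_{\mathrm{Sob}}\|\phi\|_2,
\end{equation}
with an $L^2$-Sobolev norm of fixed order. For tempered constituents this is \cite{CHH}. A complementary series is realized on functions on $K$, and its inner product is given by the $GL(2)$ intertwining operator. The eigenvalues of that operator and their inverses are polynomially bounded in the $K$-type, uniformly for exponents up to $\theta<\frac12$. Taking absolute values bounds the matrix coefficient by Sobolev norms times the spherical function with parameter $(\theta,0,-\theta)$, which is $\ll(a_1a_2)^{1-\theta-\epsilon}$. The Cauchy--Schwarz inequality over the spectrum then gives \eqref{eq:Coeff}.

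The next proof uses Margulis' method of thickening a horosphere; compare \cite{KM}.

\begin{lem}\label{lem:L2}
For every left-invariant differential operator $\mathcal X$ on $G$, we have $\sum_D\|\mathcal XP_D\|_2<\infty$.
\end{lem}

\begin{proof}
We argue entrywise. The function $\mathcal Xf_D$ has a fixed finite set of $K$-types, and it obeys the same bounds as $f_D$ up to a power of $1+y_1+y_2$. These are the only properties we use, so we take $\mathcal X=1$.

Define $a\in Y^+$ by $\xi(a)=D$, so that $a_1a_2=|D|^{-1}$. If $\max(a_1,a_2)>1$, then by Lemma \ref{lem:Decay}, $f_D$ is smaller than any negative power of $a_1+a_2+a_1^{-1}+a_2^{-1}$. The number of non-zero terms in $P_D$ is bounded by a fixed power of the same quantity, so these $D$ are harmless.

Now let $a_1,a_2\le1$ and $\phi=P_D$. Write $\Delta(xyk)=(y_1y_2)^2$. Unfolding and using the Iwasawa decomposition of $b$, we get for any $b\in G$
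\[ \langle P_D,\phi\rangle=\int_{U\backslash G}f_D\overline{W_\phi}=\Delta(b)^{-1}\int_K\int_{Y^+}(f_D\overline{W_\phi})(ybk)\,dy\,dk. \]
Take $b=za$, with $z$ lower triangular unipotent, and average over $z$ against a fixed bump function $\chi_0$ of integral $1$. On the open set $UY^+U^T$, Haar measure is a constant times $dx\,dy\,dz$. Therefore
\[ \langle P_D,\phi\rangle=\mathrm{const}\cdot|D|^2\int_K\langle P_{D,k},\phi(\,\cdot\,ak)\rangle\,dk, \]
where $P_{D,k}$ is the Poincar\'e series of the function
\[ xyz\longmapsto\chi_0(z)\,\Delta(a^{-1}za)^{-1}f_D\big(x\cdot ya\cdot a^{-1}za\cdot k\big). \]
Because $a_1,a_2\le1$, neither $z\mapsto a^{-1}za$ on $U^T$ nor $x\mapsto axa^{-1}$ on $U$ is expanding. So this function is supported in a fixed compact set modulo $U$, and all its derivatives are $O(M_D)$. Thus $\|P_{D,k}\|_{\mathrm{Sob}}\ll M_D$, and \eqref{eq:Coeff} gives $\|P_D\|_2\ll|D|^{1+\theta+\epsilon}M_D$. This is summable over $|D|\ge1$, since $\theta<\frac12$.
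\end{proof}

By Sobolev's lemma, $P=\sum_DP_D$ converges locally uniformly, and $P$ is a smooth vector in $\mathcal H$. Let $\Lambda$ be the central differential operator that acts on spectral parameters $\mu$ by $\prod_{i<j}((\mu_i-\mu_j)^2-1)$. Then $\Lambda f=0$. The function $\Lambda P$ is the sum over $D,D'$ of the Poincar\'e series of $\chi(\xi/D')\Lambda f_D$. This double sum converges absolutely in $L^2$ by the proof of Lemma \ref{lem:L2}, and summing over $D$ first shows that $\Lambda P=0$.

Since $\theta<\frac12$, the only constituents of $\mathcal H$ that contain $\mathcal D$ and are killed by $\Lambda$ are generalized principal series of weight two. They are cuspidal, because $SL(2,\Z)$ has no holomorphic cusp forms of weight two. By (b), $\langle P,\varphi\rangle=\overline{\rho_\varphi}F(r_\varphi)$. The sum over $D$ may be taken inside the unfolded integral here, by Lemma \ref{lem:Decay} and the bound $W(y,r_\varphi)\ll(y_1y_2)^{1-\epsilon}$. The spectral expansion of a smooth vector converges locally uniformly, so
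\begin{equation}\label{eq:Spectral}
\sum_DW_{P_D}(g)=\sum_{\varphi\in\mathcal S^2}|\rho_\varphi|^2F(r_\varphi)W(g,r_\varphi).
\end{equation}

\subsection{The geometric side}
Fix $g$; implied constants may now depend on $g$ and $F$. Each $W_{P_D}(g)$ has a finite Bruhat expansion, and we must move the sum over $D$ inside it. There is nothing to prove for $w=I$.

For $w_4$ the moduli are $(q^2,q)$, and $\xi_1(cvw_4xg)\asymp q^2(1+|x|)$ with $x\in\R^2$. Lemma \ref{lem:Decay} gives $f\ll\xi_1^{-5/2}$, and the Kloosterman sum is at most $q^3$. So the sums over $D$ and $q$ and the integral over $x$ converge absolutely. The case of $w_5$ is symmetric.

For the long element, fix the signs and put
\[ \Sigma(C,D)=\sum_cS^\varepsilon(c)\chi(c/C)\int_Uf_D(cvw_lxg)\overline{\psi(x)}\,dx. \]

\begin{lem}\label{lem:Rearrange}
$\sum_{C,D}|\Sigma(C,D)|<\infty$.
\end{lem}

\begin{proof}
We have $\xi_j(cvw_lxg)\asymp c_j\xi_j(w_lx)$, where, with $x_3$ the corner entry of $x$,
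\[ \xi_1(w_lx)^2=1+x_2^2+x_3^2,\qquad \xi_2(w_lx)^2=1+x_1^2+(x_1x_2-x_3)^2. \]
So $\Sigma(C,D)$ vanishes unless $1\le C_j\ll D_j$, which leaves $O(|D|^\epsilon)$ blocks $C$ for each $D$. The Gindikin--Karpelevich integral $\int_U(\xi_1\xi_2)(w_lx)^{-1-\epsilon}dx$ converges, so the $x$ that contribute have measure $O((|D|/|C|)^{1+\epsilon})$. The first bound in \eqref{eq:Smooth} now gives
\begin{equation}\label{eq:Block}
\Sigma(C,D)\ll|D|^{3\epsilon}\left(\frac{|C|}{|D|}\right)^{1/2}\left(\frac{D_1}{D_2}+\frac{D_2}{D_1}\right)^{-1}.
\end{equation}
Fix a small $\eta>0$ and take $\epsilon$ much smaller. Then \eqref{eq:Block} is summable over all pairs with $|C|\le|D|^{1-\eta}$ or $D_1/D_2+D_2/D_1\ge|D|^\eta$.

For the other pairs, $C_1$ and $C_2$ are both $|D|^{1/2+O(\eta)}$, and $x\ll|D|^\eta$. Write $w_lxg=x^*y^*k^*$, so that $x^*\ll|D|^{O(\eta)}$. Then
\[ f_D(cvw_lxg)=e\left(\pm\frac{c_2}{c_1^2}x_1^*\pm\frac{c_1}{c_2^2}x_2^*\right)f_D(cy^*)\mathcal D(vk^*). \]
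The phase is bounded, so every derivative in $\log c_1,\log c_2$ is $O(M_D)$. We apply the second bound in \eqref{eq:Smooth} for each $x$. This improves \eqref{eq:Block} by a factor $|C|^{-1/10}$, which is enough.
\end{proof}

We may therefore sum over $D$ first. For each $c$ this gives the orbital integral of $f$, which converges absolutely by Lemma \ref{lem:Decay}. Together with \eqref{eq:Spectral}, (c) and (d), this proves \eqref{eq:Kuz}, with $\mathcal K_l$ summed dyadically, when $h$ is any entry of $F(r)\mathbf c(r)W(g,r)$.

\subsection{Removing the Whittaker function}
The last step is as in \cite[sect.~8]{WeylII}. By \eqref{eq:WMB}, $W(y,r)$ is entire in $r$, with at most exponential growth in vertical strips. So we may multiply $F$ by an entry of $W(y,-r)$ and add over the entries. This gives \eqref{eq:Kuz} for
\[ h_y(t)=F(r)\mathbf c(r)W(y,r)W(y,-r)^T. \]
For $0\le\Re r\le\frac13$, the contours in \eqref{eq:WMB} may be placed at $\Re s=(\epsilon,\frac23+\epsilon)$ or anywhere to the right. For $-\frac13\le\Re r\le0$, the same holds with the coordinates exchanged. In the norm \eqref{eq:Norm}, it follows that
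\[ \|h_y\|_*\ll(y_1y_2)^{\frac43-2\epsilon}(1+y_1+y_2)^{-N}, \]
which is integrable against $y_1^2y_2\,dy$.

Both sides of \eqref{eq:Kuz} are continuous in this norm: the left side by (d), and the right side by section \ref{sect:Technical}. So we may integrate over $y$. By (a), which extends to $|\Re r|\le\frac13$ by analytic continuation, we obtain \eqref{eq:Kuz} for $h(t)=F(it)$. Finally, any admissible $h$ is the limit in $\|\cdot\|_*$ of $h(t)e^{-\delta t^2}$ as $\delta\to0^+$. This proves Theorem \ref{thm:Two}. \qed

\end{document}
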